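\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\overline{a}}
\newcommand{\bb}{\overline{b}}
\newcommand{\bc}{\overline{c}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Invariant measures with a zero--one law]{Countably categorical theories admitting\\ an invariant measure with a zero--one law}
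\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable structure has a symmetric random construction exactly when it has trivial definable closure. We ask when the construction can be chosen so that its finite samples obey a zero--one law whose limit is the theory of the structure. We prove that an $\aleph_0$-categorical model complete theory with such a construction must be supersimple of SU-rank one. In particular, no graphon yields a zero--one law for the generic triangle-free graph, although that graph is now known to be pseudofinite. Together with trivial definable closure, the condition is also sufficient for binary homogeneous structures and for the limits of finitely bounded monotone free amalgamation classes. Thus the generic tetrahedron-free hypergraph is the almost sure limit, in both the finite and the infinite sense, of a single exchangeable random hypergraph.
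\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A random structure can be studied as one infinite object or through its finite parts. For the graph obtained by tossing a fair coin for each pair of natural numbers, the two views agree. The infinite graph almost surely satisfies the extension axioms of the Rado graph \cite{Gai}, and its restriction to the first $n$ vertices satisfies each of them with probability tending to $1$ \cite{GKLT,Fag}. One symmetric measure therefore accounts both for the countable model and for the zero--one law.

The infinite half of this picture is well understood. Petrov and Vershik \cite{PV} found $S_\infty$-invariant measures concentrated on the Henson graphs. Ackerman, Freer and Patel showed that trivial definable closure is the only requirement, first for single structures \cite{AFP16} and then, answering a question of Gaifman, for countable theories \cite{AFP17}. Their measures draw witnesses from sets of smaller and smaller mass, so a finite sample may contain a tuple long before it contains the witnesses for that tuple. Whether this can be avoided is the finite half of the problem.

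The test case has been the generic triangle-free graph. The uniform measure on finite triangle-free graphs has the wrong limit, since almost all of them are bipartite \cite{EKR}. Cherlin asked whether its axioms have finite models at all \cite{Che}. Carter has recently constructed such models, and Lockhart has extended the construction to free amalgamation classes; see \cite{Loc}. These models are not random. Kruckman \cite[Question~1.2]{Kru} asked when a Fra\"iss\'e limit is pseudofinite ``for a good probabilistic reason''. We take up this question for the measures considered in \cite{AFP17}.

\subsection{Main results}
Throughout, languages are countable and relational, with no $0$-ary symbols. For a structure $\N$ with underlying set $\Nats$, write $\N_n$ for its restriction to $\{0,\dots,n-1\}$.

\begin{definition}
A \defn{zero--one measure} for a countably infinite structure $\M$ is an ergodic $S_\infty$-invariant probability measure $\mu$ such that
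\[
\lim_{n\to\infty}\mu\{\N : \N_n\models\sigma\}=1\qquad\text{for every }\sigma\in\Th(\M).
\]
\end{definition}

Our first theorem says that such a measure imposes a strong classification-theoretic restriction. No assumption is made on the rate of convergence, on the arities, or on the form of the measure.

\begin{theorem}\label{main-nec}
Let $\M$ be $\aleph_0$-categorical and model complete. If $\M$ has a zero--one measure, then $\M$ has trivial definable closure and $\Th(\M)$ is supersimple of SU-rank one.
\end{theorem}

Kim and Pillay conjectured that every pseudofinite $\aleph_0$-categorical theory is simple \cite{KP98}. That is false \cite{Kru,Loc}. Theorem~\ref{main-nec} shows that their conclusion does hold when the finite models are the samples of one ergodic invariant measure.

Our second theorem gives the converse for two large families. A monotone class is, roughly, one that is closed under deleting edges; the precise definitions are in \S\ref{monotone}.

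\begin{theorem}\label{main-iff}
Let $\M$ be a countably infinite homogeneous structure in a finite language. Suppose that either
\begin{itemize}
\item[(a)] every relation has arity at most two, or
\item[(b)] the age of $\M$ is a monotone free amalgamation class with finitely many obstructions.
\end{itemize}
Then the following are equivalent.
\begin{enumerate}
\item $\M$ has a zero--one measure.
\item There is an ergodic invariant measure $\mu$ concentrated on $\M$ such that, for $\mu$-almost every $\N$, each sentence of $\Th(\M)$ holds in $\N_n$ for all large $n$.
\item $\M$ has trivial definable closure and $\Th(\M)$ is supersimple of SU-rank one.
\end{enumerate}
In case \textup{(b)}, these hold if and only if every obstruction is $3$-irreducible.
\end{theorem}

The ergodic invariant measures on graphs are those given by graphons, and so we obtain the following contrast.

\begin{corollary}\label{main-cor}
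Let $t>r\ge2$. The generic $r$-uniform hypergraph with no complete subhypergraph on $t$ vertices has a zero--one measure if and only if $r\ge3$. In particular, there is no graphon $W$ for which the almost sure theory of the $W$-random graphs $G(n,W)$ is the theory of a Henson graph.
\end{corollary}

We do not claim the converse of Theorem~\ref{main-nec} outside cases (a) and (b).

The closest earlier work is as follows. Kruckman \cite{Kru} gave a random construction of finite models under disjoint $n$-amalgamation for all $n$, a hypothesis that fails for the hypergraphs of Corollary~\ref{main-cor}. He also showed that an extension of his method cannot apply to the triangle-free graph. Hill \cite{Hil} derived supersimplicity from a zero--one law under additional regularity assumptions on the measures. The implication from (3) to (1) in case (a) is essentially due to Ahlman \cite{Ahl}, and the connection between simplicity and $3$-irreducibility is due to Conant \cite{Con}. We include short proofs of what we need from these last two papers.

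Our construction in case (b) borrows Carter's device of words that test the entries of other words, as presented in \cite{Loc}. The new features are that the words are placed at random on \emph{pairs}, and that witnesses have shorter descriptions than their parameters.

\subsection{Outline of the paper}
Section~\ref{prelim} collects definitions and standard facts. In Section~\ref{cards} we describe structures determined by data on points and pairs, and in Section~\ref{existence} we choose these data at random to obtain zero--one measures.

Section~\ref{thinning} shows that under a zero--one law, any fixed fraction of a large sample contains witnesses for the whole sample. Section~\ref{nonexistence} uses this to prove Theorem~\ref{main-nec}. The idea is to record, for a tuple $\bb$, the tuples $\ba$ with which it has a common witness. The part of this record that lies in one sample determines the part that lies in the next, with an error that is summable over successive doublings. Hence the record contains only finitely much information, and this is a form of the independence theorem.

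Section~\ref{classification} assembles the proofs of Theorem~\ref{main-iff} and Corollary~\ref{main-cor}.

\section{Preliminaries}\label{prelim}

We write $[s]=\{1,\dots,s\}$, and sometimes identify a tuple with its set of entries.

\subsection{Invariant measures}
Let $\Str_L$ be the space of $L$-structures on $\Nats$, with the logic action of $S_\infty$. Fix an invariant probability measure on $\Str_L$, and let $\N$ be a random structure with this distribution. For finite $X\subseteq\Nats$, let $\F_X$ be the $\sigma$-algebra of events that are invariant, up to null sets, under every permutation fixing $X$ pointwise. It contains every event determined by $\N|_X$. The measure is \defn{ergodic} when $\F_\emptyset$ is trivial. This is the case whenever restrictions to disjoint sets are independent \cite[Lemma~7.35]{Kal}.

We use the following standard fact, which is the case of a pure set in \cite[Theorem~3.4]{JT}.

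\begin{lemma}\label{indep}
For finite $X,Y\subseteq\Nats$, the $\sigma$-algebras $\F_X$ and $\F_Y$ are conditionally independent over $\F_{X\cap Y}$.
\end{lemma}

By induction, if $C,X_1,\dots,X_n$ are pairwise disjoint, then the $\F_{C\cup X_i}$ are jointly conditionally independent over $\F_C$. Also, a permutation fixing $C$ pointwise preserves conditional distributions over $\F_C$.

\subsection{Definable closure and forking}
A structure $\M$ has \defn{trivial definable closure} when the pointwise stabilizer in $\Aut(\M)$ of any finite set $A$ fixes nothing outside $A$. Equivalently, all its orbits outside $A$ are infinite. By Neumann's lemma, this stabilizer, or any subgroup of finite index in it, can then move a given tuple outside $A$ so as to avoid a given finite set. A structure on whose isomorphism class some invariant measure is concentrated has trivial definable closure \cite[Theorem~4.1]{AFP16}.

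A theory is supersimple of SU-rank one exactly when no formula $\chi(x,\overline d)$, with $x$ a single variable and with infinitely many solutions, divides over $\emptyset$. We then say that its models have \defn{rank one}. If definable closure is also trivial, two sets are independent over $\emptyset$ exactly when they are disjoint.

\begin{lemma}\label{reduction}
Let $\M$ be $\aleph_0$-categorical and model complete, with a zero--one measure $\mu$. Then $\mu$ is concentrated on $\M$, and $\M$ has trivial definable closure. The expansion of $\M$ by all $\emptyset$-definable relations also has a zero--one measure.
\end{lemma}
\begin{proof}
The theory is axiomatized by sentences $\forall\overline x\,\exists\overline y\,\theta$ with $\theta$ quantifier-free. A fixed tuple has a witness in $\N_n$ with probability tending to $1$, so it has one in $\N$ almost surely. Thus $\N\cong\M$ almost surely, and definable closure is trivial.

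Any formula $\varphi$ and its negation are each equivalent in $\M$ to an existential formula. If $\N_n$ satisfies both equivalences, then $\varphi$ has the same truth values in $\N_n$ as in $\N$ on tuples from $\N_n$. This happens with probability tending to $1$. So the distribution of the expansion of $\N$ is a zero--one measure.
\end{proof}

\subsection{Monotone classes}\label{monotone}
An \defn{edge} of a structure is a set of at least two elements that is the set of entries of some tuple in some relation. An injection $f\colon A\to B$ is a \defn{weak embedding} if, whenever $Y$ is a singleton or an edge of $A$, it preserves and reflects all relations on tuples whose set of entries is $Y$. A class $\K$ of finite structures is \defn{monotone} if it contains every structure that weakly embeds in one of its members.

An \defn{obstruction} for $\K$ is a finite structure outside $\K$ all of whose proper substructures lie in $\K$. We count obstructions up to isomorphism. A structure is \defn{irreducible} if any two of its elements lie in an edge, and \defn{$3$-irreducible} if any two or three of its elements lie in an edge. A hereditary class has free amalgamation exactly when its obstructions are irreducible \cite[Lemma~2.3]{Loc}. Its Fra\"iss\'e limit $\M$ then has trivial definable closure.

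Each sentence of $\Th(\M)$ follows from the universal theory of $\K$ and finitely many \defn{extension axioms}. These say that every one-point extension in $\K$ of a substructure of a given size is realized.

\section{Structures from data on pairs}\label{cards}

Throughout this section, $\K$ is a monotone class in a finite language, with a nonempty member, whose obstructions are $3$-irreducible and have at most $g$ elements. Put $G=g^2$. A \defn{color} is an isomorphism type of one-element members of $\K$.

\subsection{Labels}
We first need a graded version of \cite[Lemma~2.4]{Loc}; digraphs of this kind go back to \cite{AH}. For $h\ge1$, a \defn{label of grade $h$} is a sequence $\ell=(\ell_0,\dots,\ell_G)$ of sets such that
\[
\ell_j\subseteq\bigl[(h+j+G)^{2G+1}\bigr],\qquad |\ell_j|\le(h+j)^{2j},
\]
and $\ell_0$ is a singleton disjoint from $\ell_1,\dots,\ell_G$. A label of grade $h$ is also a label of every higher grade. Say that $\ell$ \defn{dominates} $\ell'$ if $\ell'_j\subseteq\ell_{j+1}$ for all $j<G$.

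\begin{lemma}\label{labels}
Every nonempty set of at most $G$ labels has a member that is dominated by no member of the set. Any $h^2$ or fewer labels of grade $h+1$ are all dominated by a single label of grade $h$.
\end{lemma}
\begin{proof}
If the first claim failed, domination would have a cycle of some length $j\le G$. A label $\ell$ on this cycle would satisfy $\ell_0\subseteq\ell_j$, which is impossible.

For the second claim, let $\ell_{j+1}$ be the union of the $j$th terms of the given labels. It lies in the required interval, and it has at most $h^2(h+1+j)^{2j}\le(h+j+1)^{2j+2}$ elements. The sets $\ell_1,\dots,\ell_G$ have at most $G(h+G)^{2G}<(h+G)^{2G+1}$ elements in all, so $\ell_0$ can be chosen to avoid them.
\end{proof}

\subsection{Plans and deals}
A \defn{header} of grade $h\ge2$ consists of the number $h$, a label of grade $h$, and a structure $B\in\K$ on $\{0,\dots,s\}$ with $1\le s\le h$, called its \defn{pattern}. A \defn{face} consists of a header, an index in $[s]$, and a sign.

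The logarithm of the number of faces of grade at most $h$ is bounded by a polynomial in $h$. We may therefore fix an integer $c\ge1$ and a prefix-free binary code for faces in which a face of grade $h$ has length at most $h^c$. Put
\[
\Lambda_h=h^{c+7}.
\]
From now on, all grades are at least a constant $h_0$, chosen large enough for the inequalities below.

A \defn{plan} of grade $h$ is a header of grade $h$ together with a list of $h^{c+5}$ \defn{fields}. Each field is blank or contains a \defn{test} $(i,j,p,\varepsilon)$, where $i,j\in[s]$ are distinct, $0\le p<\Lambda_{h+1}$, and $\varepsilon\in\{0,1\}$. Since $2h^2\Lambda_{h+1}<2^h$, we can fix a coding of the possible contents of a field of grade $h$ by strings of exactly $h$ bits.

A \defn{deal} on a set $X$ assigns a color to each point and a \defn{card} to each two-element subset. A card on $\{x,y\}$ consists of a plan, an index in $[s]$, and a direction, either from $x$ or from $y$.

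The \defn{word} $w(x,y)\in\{0,1\}^{\Nats}$ is formed as follows. First comes the code of the face made from the header, the index, and a sign recording whether the card is directed from $x$. Next come the codes of the fields, and then zeros. If the card has grade at most $h$, then $w(x,y)(p)=0$ for all $p\ge\Lambda_h$.

\begin{definition}
Let $x,y,z$ be distinct points of a deal.
\begin{itemize}
\item The pair $(x;y)$ \defn{fits} if the card on $\{x,y\}$ is directed from $x$, and $x$ and $y$ have the colors of $0$ and $i$ in its pattern, where $i$ is its index.
\item The triple $(x;y,z)$ \defn{fits} if $(x;y)$ and $(x;z)$ fit, their cards have the same plan $\pi$ and distinct indices $i$ and $j$, the label of $\pi$ dominates the label on $\{y,z\}$, and $w(y,z)(p)=\varepsilon$ for every test of $\pi$ of the form $(i,j,p,\varepsilon)$.
\item A point $x$ is a \defn{source} of a set $Y\ni x$ with $|Y|\ge2$ if all pairs $(x;y)$ and triples $(x;y,z)$ from $Y$ fit.
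\end{itemize}
\end{definition}

Because cards are directed, a set has at most one source. If $x$ is the source of $Y$, then the cards joining $x$ to the rest of $Y$ have a common plan $\pi$. We obtain an injection $\iota_Y$ from $Y$ to the pattern of $\pi$, by sending $x$ to $0$ and every other point to the index of its card.

A deal determines a structure as follows. The one-element substructures are given by the colors. Suppose that a tuple $\overline y$ has set of entries $Y$, with $|Y|\ge2$. Then $R(\overline y)$ holds if and only if $Y$ has a source and $R(\iota_Y\overline y)$ holds in the corresponding pattern. Restricting a deal to a subset gives the induced substructure.

\subsection{Sound plans}
Call a plan $\pi$ \defn{sound} if, in every deal, whenever a set $Y$ has a source with plan $\pi$, the map $\iota_Y$ is a weak embedding.

\begin{lemma}\label{inK}
If every plan in a finite deal is sound, then the structure it determines lies in $\K$.
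\end{lemma}
\begin{proof}
Otherwise some subset $Q$ is an obstruction, and $2\le|Q|\le g$. By Lemma~\ref{labels}, there is a pair $\{x,u\}\subseteq Q$ whose label is dominated by the label of no pair in $Q$. Say its card is directed from $x$.

Let $y\in Q\setminus\{x\}$. Some edge of $Q$ contains $x$, $u$ and $y$, and this edge has a source $z$. If $z\notin\{x,u\}$, then $(z;x,u)$ fits, contrary to the choice of $\{x,u\}$. The direction of the card excludes $z=u$. So $z=x$, and $(x;y)$ fits.

Thus every card at $x$ in $Q$ is directed from $x$. For distinct $y,y'\in Q\setminus\{x\}$, an edge of $Q$ containing $x,y,y'$ must then have source $x$, so $(x;y,y')$ fits. Hence $x$ is a source of $Q$. By soundness $Q$ weakly embeds in a member of $\K$, contradicting monotonicity.
\end{proof}

The next lemma supplies witnesses of lower grade than their parameters.

\begin{lemma}\label{witness}
Let $1\le s\le h$, and consider a deal on $\{a_1,\dots,a_s\}$ whose cards have grade at most $h+1$. Let $B\in\K$ be a structure on $\{0,\dots,s\}$ such that $a_i\mapsto i$ is an embedding. Then there is a sound plan $\pi$ of grade $h$ with the following property. If a new point $x$ has the color of $0$, and each $\{x,a_i\}$ has the card with plan $\pi$ and index $i$ directed from $x$, then $x\mapsto0$ extends the embedding to an isomorphism with $B$.
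\end{lemma}
\begin{proof}
Give $\pi$ the pattern $B$ and, by Lemma~\ref{labels}, a label dominating every label in the given deal. To \emph{copy} position $p$ of $w(a_i,a_j)$ is to include the test $(i,j,p,w(a_i,a_j)(p))$. We copy the following positions.
\begin{enumerate}
\item For all distinct $i,j$, copy the code of the face in $w(a_i,a_j)$.
\item For all distinct $i,j,l$ such that the plans on $\{a_i,a_j\}$ and $\{a_i,a_l\}$ have the same header but are different, choose a field in which they differ. Copy that field in both $w(a_i,a_j)$ and $w(a_i,a_l)$.
\item For all distinct $i,j,l$, let $j'$ and $l'$ be the indices of the cards on $\{a_i,a_j\}$ and $\{a_i,a_l\}$. If the plan on $\{a_i,a_j\}$ has a test $(j',l',p,\varepsilon)$ with $w(a_j,a_l)(p)\ne\varepsilon$, choose one such test and copy its field in $w(a_i,a_j)$. If $p<\Lambda_{h+1}$, also copy position $p$ of $w(a_j,a_l)$.
\end{enumerate}
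All copied positions are below $\Lambda_{h+1}$, and their number is at most
\[
h^2(h+1)^c+h^3(3h+4)\le h^{c+5}.
\]
Leaving the remaining fields blank, we obtain a plan of grade $h$. A point $x$ as in the statement is the source of every set that contains $x$ and some of the $a_i$. This gives the asserted isomorphism.

It remains to prove soundness. Suppose that, in some deal, $Y$ has a source $x$ with plan $\pi$. Write $y_i$ for the point of $Y$ with $\iota_Y(y_i)=i$, when there is one. Then $y_i$ has the color of $a_i$, and $w(y_i,y_j)$ agrees with $w(a_i,a_j)$ at every copied position. By (1) the two words have the same face. In particular their fields occupy the same positions, and both vanish from position $\Lambda_{h+1}$ on. Also $(y_i;y_j)$ fits if and only if $(a_i;a_j)$ does.

Suppose that $(y_i;y_j,y_l)$ fits. Then the conditions on directions, colors, indices and labels hold for $(a_i;a_j,a_l)$ as well, and the cards on $\{a_i,a_j\}$ and $\{a_i,a_l\}$ have the same header. By (2) they have the same plan. If $w(a_j,a_l)$ failed one of the relevant tests, then the test chosen in (3) would belong to the plan on $\{y_i,y_j\}$ and would be failed by $w(y_j,y_l)$. Hence $(a_i;a_j,a_l)$ fits.

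Now let $Y'\subseteq Y$ be an edge. If $x\in Y'$, then $x$ is its source, and the relations on $Y'$ are read from $B$ by definition. Otherwise $Y'$ has a source $y_i$. We have just shown that $a_i$ is then a source of the corresponding subset of $\{a_1,\dots,a_s\}$, with the same pattern and indices. So these two sets carry the same relations, which are those of $B$. Singletons have the correct colors, and therefore $\iota_Y$ is a weak embedding.
\end{proof}

\section{Existence of zero--one measures}\label{existence}

We now choose a deal at random, making each grade much rarer than the one before it.

\begin{proposition}\label{exist-free}
Let $\K$ be as in Section~\ref{cards}, with Fra\"iss\'e limit $\M$. Then $\M$ satisfies condition \textup{(2)} of Theorem~\ref{main-iff}.
\end{proposition}
\begin{proof}
Put $\lambda_h=2^{h^2}$. The number of pairs consisting of a plan of grade $h$ and an index is at most $2^{\Lambda_h}\le2^{\lambda_h/2}$. Give each such pair whose plan is sound the probability $\gamma2^{-\lambda_h}$, where $\gamma$ is a normalizing constant. Sound plans exist by Lemma~\ref{witness} with $s=1$.

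Form a deal on $\Nats$ by choosing independently a uniform color for each point, and a plan and index with this distribution and a uniform direction for each pair. Let $\N$ be the resulting structure. Its distribution is invariant, and it is ergodic because restrictions to disjoint sets are independent. By Lemma~\ref{inK}, every $\N_n$ lies in $\K$.

Fix $k\ge1$. For large $n$, let $h$ be greatest such that $k\lambda_h\le\frac12\log_2n$. Then $h\to\infty$ as $n\to\infty$, and
\[
\lambda_{h+2}=2^{2h+3}\lambda_{h+1}>2^{2h+2}k^{-1}\log_2n.
\]
The probability that some card among the first $n$ points has grade at least $h+2$ is at most $2\gamma n^22^{-\lambda_{h+2}/2}$. This is $O(n^{-2})$.

Now fix a set $A$ of at most $k$ of these points. Condition on the deal on $A$, assuming that its cards have grade at most $h+1$, and fix a one-point extension of $\N|_A$ in $\K$. Lemma~\ref{witness} prescribes a color and $|A|$ cards of grade $h$ that make a new point realize this extension. (If $A$ is empty, only a color is needed.) Each point outside $A$ receives these data independently, with probability at least $\kappa2^{-k\lambda_h}\ge\kappa n^{-1/2}$, where $\kappa>0$ does not depend on $n$.

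Therefore the probability that $\N_n$ fails some extension axiom over at most $k$ points is at most
\[
O(n^{-2})+O(n^k)\exp\bigl(-\kappa(n-k)n^{-1/2}\bigr).
\]
This is summable. By the Borel--Cantelli lemma, almost surely each extension axiom holds in $\N_n$ for all large $n$, and so also in $\N$. The result follows.
\end{proof}

In a binary language, rank one leaves only the classical random constructions; compare \cite{Ahl}.

\begin{proposition}\label{exist-binary}
Let $\M$ be homogeneous in a finite language with arities at most two. If $\M$ has trivial definable closure and rank one, then it satisfies condition \textup{(2)} of Theorem~\ref{main-iff}.
\end{proposition}
\begin{proof}
Let $E$ be the finest $\emptyset$-definable equivalence relation on $\M$ with finitely many classes. By $\aleph_0$-categoricity it is equality of Lascar strong types, and the group of automorphisms preserving every class is transitive on each class. The classes are infinite. For classes $e,f$, let $T(e,f)$ be the set of types of pairs of distinct elements in $e\times f$.

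We claim that for distinct $a_1,\dots,a_m$ with $a_i\in f_i$, any class $e$, and any $r_i\in T(e,f_i)$, there is $b\in e$ such that $(b,a_i)$ has type $r_i$ for all $i$. For $m=1$ this follows from transitivity. For the inductive step, take a solution $b'$ over $a_1,\dots,a_{m-1}$ and a solution $b''$ over $a_m$. They have the same Lascar strong type and are independent of their respective parameter sets, and these two sets are independent of each other. The independence theorem \cite{KP97} gives a common solution, which can be found in $\M$ by $\aleph_0$-saturation.

Since the language is binary, back-and-forth shows that these extension properties, together with the list of permitted types of points and pairs, axiomatize $\M$ with its classes named. Assign each $i\in\Nats$ a uniformly random class $e_i$, and then assign each pair $(i,j)$ with $i<j$ a uniformly random type in $T(e_i,e_j)$, all independently. The distribution is invariant and ergodic. Each extension property fails on the first $n$ points with exponentially small probability. Now apply the Borel--Cantelli lemma and forget the names of the classes.
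\end{proof}

\section{Thinning a sample}\label{thinning}

In this section and the next, $\M$ is $\aleph_0$-categorical with quantifier elimination, and $\N$ is distributed according to a zero--one measure for $\M$. By Lemma~\ref{reduction}, definable closure is trivial and we may assume that $\N\cong\M$. Formulas are evaluated in $\N$.

\begin{definition}
Let $S\subseteq X\subseteq\Nats$ be finite. We say that $S$ is \defn{$k$-rich} for $X$ if every non-algebraic $1$-type over every set of at most $k$ elements of $X$ is realized in $S$.
\end{definition}

This event is determined by $\N|_X$. The zero--one law says that a large set is likely to be $k$-rich for itself. We need the following stronger statement.

\begin{proposition}\label{rich}
Fix $k$ and $\theta\in(0,1)$. If $|X|=n$ and $S\subseteq X$ has at least $\theta n$ elements, then $S$ is $k$-rich for $X$ with probability tending to $1$ as $n\to\infty$.
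\end{proposition}

Since no rate of convergence is assumed, a union bound is not available. We use a stopping-time argument instead, together with the repetition principle behind the threshold theorem of Bollob\'as and Thomason \cite{BT}.

Give each point of a finite set $X$ an independent Poisson clock of rate $1$. Let $X_t$ be the set of points whose clock has rung by time $t$.

\begin{lemma}\label{onestep}
Let $\mathcal W$ be a family of pairs $(v,W)$ with $v\in X$ and $W\subseteq X\setminus\{v\}$, and let $0<t,\eta\le\frac14$. Put
\begin{align*}
\alpha&=\PP\bigl(\text{some }(v,W)\in\mathcal W\text{ has }v\in X_t\text{ and }W\cap X_t=\emptyset\bigr),\\
\beta&=\PP\bigl(\text{some }(v,W)\in\mathcal W\text{ has }W\cap X_{2t}=\emptyset\bigr).
\end{align*}
Then $\beta\le8\alpha/\eta+4\eta/t$.
\end{lemma}
\begin{proof}
Call $v$ \emph{alive} at time $u$ if $W\cap X_u=\emptyset$ for some $(v,W)\in\mathcal W$. This does not depend on the clock of $v$. For $i\ge0$ put $\delta_i=2^{-i}t$ and $t_i=t-\delta_i$. Let $V_i$ be the set of those $v$ that, given the history up to time $t_i$, have conditional probability at least $\frac12$ of being alive at time $t$. Put $V_{-1}=\emptyset$. Let $\tau$ be the least $i$ with $|V_i|\ge\eta/\delta_i$, or $\infty$ if there is none.

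Condition on a history up to time $t_i$ for which $\tau=i$. If $V_i$ meets $X_{t_i}$, the event defining $\alpha$ has conditional probability at least $\frac12$. Otherwise choose $m=\lceil\eta/\delta_i\rceil$ points of $V_i$. Each rings by time $t$ with probability $p=1-e^{-\delta_i}\in[\delta_i/2,\delta_i]$, and $mp\le\eta+\delta_i\le\frac12$. By inclusion--exclusion, the probability that one of them rings by time $t$ and is alive at time $t$ is at least
\[
\tfrac12mp-\tfrac12(mp)^2\ge\tfrac14mp\ge\eta/8.
\]
Hence $\PP(\tau<\infty)\le8\alpha/\eta$.

Suppose that $\tau=\infty$ and that $v$ is alive at time $2t$. Since $e^{-|X|\delta_i}\to1$, we have $v\in V_i$ for all large $i$. So for some $i\ge0$ we have $v\in V_i\setminus V_{i-1}$ and $|V_i|<2^i\eta/t$.

Let $i\ge1$, and condition on a history up to time $t_i$ for which $v\notin V_{i-1}$. Consider the sets $W$ with $(v,W)\in\mathcal W$ and $W\cap X_{t_{i-1}}=\emptyset$. The probability that at least one of them has no ring during a given later interval of length $\delta_{i-1}$ is less than $\frac12$. For $v$ to be alive at time $2t$, this must happen in each of the $2^{i-1}$ disjoint intervals of that length that make up $(t,2t]$. These events are independent, so the conditional probability is at most $2^{-2^{i-1}}$. Summing over $v$ and $i$ gives
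\[
\beta\le\frac{8\alpha}{\eta}+\frac{\eta}{t}\Bigl(1+\sum_{i\ge1}2^i2^{-2^{i-1}}\Bigr)\le\frac{8\alpha}{\eta}+\frac{4\eta}{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rich}]
Take the clocks to be independent of $\N$. Consider all pairs $(A,W)$, where $A\subseteq X$ has at most $k$ elements and $W$ is the set of realizations in $X$ of a non-algebraic $1$-type over $A$. Note that $A\cap W=\emptyset$. Put
\[
u_j(t)=\PP\bigl(\text{some }(A,W)\text{ has }|A\setminus X_t|\le j\text{ and }W\cap X_t=\emptyset\bigr).
\]
We show by induction on $j$ that $u_j(t)\to0$ as $n\to\infty$, for each $t\in(0,\frac14]$. For $j=0$ this follows from the zero--one law and invariance, because $|X_t|\to\infty$ in probability.

For the inductive step, let $t\le\frac18$. Given $X_{3t}$, its points lie in $X_t$ independently, each with probability at least $\frac13$. So with probability at least $3^{-k}u_{j+1}(3t)$, some $(A,W)$ has
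\[
|A\setminus X_t|\le j+1\qquad\text{and}\qquad W\cap X_{3t}=\emptyset.
\]
If such a pair has $|A\setminus X_t|\le j$, the event defining $u_j(2t)$ occurs.

To handle the remaining pairs, condition on $\N$ and $X_t$. For each $(A,W)$ with $|A\setminus X_t|=j+1$ and $W\cap X_t=\emptyset$, choose $v\in A\setminus X_t$. Apply Lemma~\ref{onestep} to these pairs $(v,W)$, restarting the clocks at time $t$. The event defining $\alpha$ implies the event defining $u_j(2t)$. Taking expectations, we get
\[
3^{-k}u_{j+1}(3t)\le(1+8/\eta)\,u_j(2t)+4\eta/t.
\]
Letting $n\to\infty$ and then $\eta\to0$ completes the induction.

In particular $u_k(t)\to0$, so $X_t$ is $k$-rich for $X$ with probability tending to $1$. If also $t<\theta$, then $|X_t|\le\theta n$ with probability tending to $1$. By invariance, the probability that a fixed subset of $X$ is $k$-rich for $X$ depends only on its size, and it is nondecreasing in the size. The proposition follows.
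\end{proof}

\section{Non-existence of zero--one measures}\label{nonexistence}

We keep the assumptions of Section~\ref{thinning}. Fix a tuple $\bc$ of distinct elements, with set of entries $C$. In this section, all other tuples have distinct entries and are disjoint from $C$.

Let $\varphi(x,\ba)$ and $\psi(x,\bb)$ be formulas with parameters $\bc$, where $x$ is a single variable. Assume that they imply $x\notin C\cup\ba$ and $x\notin C\cup\bb$ respectively. For disjoint $\ba$ and $\bb$, define
\[
\Theta(\ba,\bb)\ :\Longleftrightarrow\ \exists x\,\bigl(\varphi(x,\ba)\wedge\psi(x,\bb)\bigr).
\]
Write $\bb\sim\bb'$ if $\Theta(\ba,\bb)\leftrightarrow\Theta(\ba,\bb')$ holds for every $\ba$ disjoint from both. This relation is $C$-definable. It is transitive, because a tuple $\ba$ disjoint from $\bb$ and $\bb''$ can be moved off $\bb'$ by an automorphism fixing $\bc$, $\bb$ and $\bb''$.

\begin{proposition}\label{finite}
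The equivalence relation $\sim$ has finitely many classes in $\M$.
\end{proposition}

There are finitely many types over $\bc$. So it is enough to fix a complete type $q$ of tuples $\bc\bb$ and to count the classes of those $\bb$ for which $\bc\bb$ realizes $q$. From now on $\bc$ and $\bb$ are tuples of natural numbers, and the formulas are evaluated in $\N$.

Put $k=|\bc|+|\ba|+2|\bb|+1$. Suppose that $S$ is $k$-rich for $X$, that $A\subseteq X$, and that $\overline u$ is a tuple of distinct elements outside $A$ with $|A|+|\overline u|\le k$. Since definable closure is trivial, the type of $\overline u$ over $A$ can then be realized in $S$, one coordinate at a time.

\subsection{Predicting one trace from another}
For a finite set $S$ disjoint from $C\cup\bb$, define the \defn{trace} of $\bb$ on $S$ to be
\[
P_S(\bb)=\{\ba\text{ from }S:\Theta(\ba,\bb)\}.
\]

\begin{lemma}\label{predict}
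Let $C,S,S'$ be disjoint. There is a map $\Phi$, determined by $\N|_{C\cup S\cup S'}$, such that
\[
P_{S'}(\bb)=\Phi\bigl(P_S(\bb)\bigr)
\]
for every $\bb$ outside these sets for which $S$ is $k$-rich for $C\cup S\cup S'\cup\bb$.
\end{lemma}
\begin{proof}
Let $\Phi(P)$ consist of those $\ba$ from $S'$ for which there is $x\in S$ such that $\varphi(x,\ba)$ holds and every $\ba'$ from $S$ satisfying $\varphi(x,\ba')$ belongs to $P$.

Let $\ba$ be from $S'$. If $\Theta(\ba,\bb)$ holds, then by richness some $x\in S$ satisfies $\varphi(x,\ba)\wedge\psi(x,\bb)$. This $x$ shows that $\ba\in\Phi(P_S(\bb))$.

Now suppose that $\Theta(\ba,\bb)$ fails, and let $x\in S$ satisfy $\varphi(x,\ba)$. By richness, some $\ba'$ from $S$ has the same type as $\ba$ over $C\cup\{x\}\cup\bb$. Then $\varphi(x,\ba')$ holds and $\ba'\notin P_S(\bb)$. Hence $\ba\notin\Phi(P_S(\bb))$.
\end{proof}

We next bound the error in this prediction. Take $C,S,S',\bb$ pairwise disjoint, with $|S|=2^j$ and $|S'|=2^{j+1}$, and define
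\begin{align*}
\rho&=\PP\bigl(S\text{ is not $k$-rich for }C\cup S\cup S'\cup\bb\bigm|\F_{C\cup S\cup S'}\bigr),\\
\pi_j&=\PP\bigl(\rho>2^{-j}\bigm|\F_C\bigr).
\end{align*}
By invariance, $\pi_j$ does not depend on the choice of $S$, $S'$ and $\bb$.

\begin{lemma}\label{summable}
Almost surely, $\pi_j<\frac14$ for all large $j$.
\end{lemma}
\begin{proof}
Put $n=2^j$. Choose $n$ copies $C_1,\dots,C_n$ of $C$ and $n$ copies $\bb_1,\dots,\bb_n$ of $\bb$, disjoint from one another and from $S\cup S'$. Let $X$ be the union of all these sets with $S$ and $S'$. The ratio $|S|/|X|$ is constant. So by Proposition~\ref{rich}, the probability $\varepsilon_j$ that $S$ is not $k$-rich for $X$ tends to $0$.

Let $\rho^{(i)}$ and $\pi_j^{(i)}$ be defined using $C_i$ in place of $C$. Let $E_i$ be the event that $S$ is not $k$-rich for $C_i\cup S\cup S'\cup\bb_1\cup\dots\cup\bb_n$. Given $\F_{C_i\cup S\cup S'}$, the $n$ tuples $\bb_l$ give independent trials, and therefore
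\[
\PP(E_i\mid\F_{C_i\cup S\cup S'})\ge1-(1-\rho^{(i)})^n.
\]
The right side is at least $\frac12$ when $\rho^{(i)}>1/n$. Thus $\PP(E_i\mid\F_{C_i})\ge\frac18$ on the event $H_i=\{\pi^{(i)}_j\ge\frac14\}$.

By Lemma~\ref{indep}, this conditional probability is unchanged if we condition on $\F_{C_1\cup\dots\cup C_n}$ instead. By the same lemma and ergodicity, the events $H_i$ are independent. They have a common probability $p_j$, and so
\[
\varepsilon_j\ge\tfrac18\,\PP(H_1\cup\dots\cup H_n)=\tfrac18\bigl(1-(1-p_j)^n\bigr).
\]
It follows that $p_j\le2^{-j}$ for all large $j$. Now apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Comparing successive scales}
The events $\{\rho>2^{-j}\}$ need not have summable probabilities. We deal with this by comparing medians.

Let $Z(S)$ be a real random variable, defined for each finite $S$ disjoint from $C$, that is $\F_{C\cup S}$-measurable and whose conditional distribution over $\F_C$ depends only on $|S|$. Write $m_j(Z)$ for its least conditional median when $|S|=2^j$.

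\begin{lemma}\label{median}
Let $\delta\ge0$, and suppose that $Z(S')\le Z(S)+\delta$ on the event $\{\rho\le2^{-j}\}$. Then $m_{j+1}(Z)\le m_j(Z)+\delta$ almost surely on $\{\pi_j<\frac14\}$.
\end{lemma}
\begin{proof}
The variables $Z(S)$ and $Z(S')$ are conditionally independent over $\F_C$. So the event
\[
\{Z(S)\le m_j(Z)\ \text{ and }\ Z(S')\ge m_{j+1}(Z)\}
\]
has conditional probability at least $\frac14$. Where $\pi_j<\frac14$, its intersection with $\{\rho\le2^{-j}\}$ has positive conditional probability. The inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $\xi=\PP(\bc\bb\text{ realizes }q\mid\F_C)$. Since $q$ is realized in $\N$, invariance shows that $\xi>0$ with positive probability. By Lemma~\ref{summable}, we can fix $J\ge1$ such that the event
\[
\Omega=\bigl\{\xi\ge2^{2-J}\text{ and }\pi_j<\tfrac14\text{ for all }j\ge J\bigr\}\in\F_C
\]
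has positive probability.

\smallskip
\emph{Step 1: two disjoint realizations of $q$ over $\bc$ are equivalent.}
For each set $P$ of tuples from $S$, define its \emph{weight} to be
\[
\PP\bigl(\bc\bb\text{ realizes }q\text{ and }P_S(\bb)=P\bigm|\F_{C\cup S}\bigr).
\]
By Lemma~\ref{indep}, the weights sum to $\xi$, and they are unchanged if we condition on $\F_{C\cup S\cup S'}$ instead. Let $R$ be the number of sets $P$ when $|S|=2^J$. For any $S$, let $Z(S)$ be $\xi$ minus the greatest total weight of at most $R$ such sets. Thus $m_J(Z)=0$.

Apply the map $\Phi$ of Lemma~\ref{predict} to the $R$ heaviest sets for $S$. We obtain at most $R$ sets for $S'$, whose total weight is at least that of the original sets minus $\rho$. Hence $Z(S')\le Z(S)+\rho$. By Lemma~\ref{median}, on $\Omega$ we have
\[
m_j(Z)\le\sum_{i\ge J}2^{-i}=2^{1-J}\qquad\text{for all }j\ge J.
\]
So on $\Omega$, with conditional probability at least $\frac12$, some set has weight at least $\zeta=2^{1-J}/R$.

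Two disjoint tuples $\bb$ and $\bb'$ outside $C\cup S$ give independent trials over $\F_{C\cup S}$. Consequently, with probability at least $\PP(\Omega)\zeta^2/2$, both realize $q$ over $\bc$ and $P_S(\bb)=P_S(\bb')$. This bound does not depend on $j$. Let $S$ run through an increasing sequence of sets of sizes $2^j$ that exhausts $\Nats\setminus(C\cup\bb\cup\bb')$. The corresponding events decrease, so with positive probability both tuples realize $q$ over $\bc$ and $\bb\sim\bb'$.

By homogeneity, every realization of $q$ over $\bc$ is therefore equivalent to one that is disjoint from it.

\smallskip
\emph{Step 2: there are finitely many classes.}
Let $\nu(S)$ be the number of classes that contain a tuple from $S$ realizing $q$ over $\bc$. On $\{\rho\le2^{-j}\}$, the set $S$ is $k$-rich for $C\cup S\cup S'$, since otherwise $\rho=1$.

Given a realization $\bb$ from $S'$, take a disjoint equivalent realization by Step~1, and realize its type over $C\cup\bb$ in $S$. This shows that $\nu(S')\le\nu(S)$ on $\{\rho\le2^{-j}\}$. By Lemma~\ref{median}, on $\Omega$ the medians $m_j(\nu)$ are nonincreasing for $j\ge J$.

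Almost surely on $\Omega$, the tuple $\bc$ has the type prescribed by $q$. If there were infinitely many classes, then on $\Omega$ we would have $\nu(S)\to\infty$ as $S$ exhausts $\Nats\setminus C$. This contradicts the boundedness of the medians.
\end{proof}

\subsection{Rank one}
We can now deduce our first theorem.

\begin{proof}[Proof of Theorem~\ref{main-nec}]
By Lemma~\ref{reduction}, definable closure is trivial and we may assume quantifier elimination. Every formula with infinitely many solutions is implied by one that isolates a non-algebraic type over a finite set. It therefore suffices to show that an isolating formula $\chi(x,\overline d)$ of this kind, where $\overline d$ has distinct entries, does not divide over $\emptyset$.

Consider an indiscernible sequence of realizations of the type of $\overline d$, which we may take in $\M$. After reordering coordinates, it has the form $(\bc\bb_i)_{i\in\Nats}$, where the $\bb_i$ are disjoint from one another and from $\bc$. Put $\psi(x,\bb)=\chi(x,\bc\bb)$. We show by induction on $m\ge1$ that
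\[
\varphi(x,\ba)=\bigwedge_{i<m}\psi(x,\bb_i),\qquad\text{where }\ba=\bb_0\cdots\bb_{m-1},
\]
has a solution. This is clear for $m=1$.

Suppose that $x_0$ is a solution for $m$. Form $\Theta$ and $\sim$ from $\varphi$ and $\psi$. By Proposition~\ref{finite} and indiscernibility, all the $\bb_i$ are equivalent. The automorphisms that fix $\bc$ and $x_0$ and preserve every class form a subgroup of finite index in the stabilizer of $\bc x_0$. By Neumann's lemma, one of them sends $\bb_0$ to a tuple $\bb'$ disjoint from $\ba$.

Then $x_0$ witnesses $\Theta(\ba,\bb')$, and $\bb'\sim\bb_0\sim\bb_m$. Hence $\Theta(\ba,\bb_m)$ holds, which is the assertion for $m+1$.
\end{proof}

\section{Classification}\label{classification}

One more ingredient is needed, which is a special case of the analysis in \cite{Con}.

\begin{lemma}\label{divides}
Let $\K$ be a monotone free amalgamation class in a finite language, with limit $\M$. If some obstruction is not $3$-irreducible, then $\M$ does not have rank one.
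\end{lemma}
\begin{proof}
Let $Q$ be such an obstruction. Since $Q$ is irreducible, it has three distinct elements $a,b,c$ that lie in no common edge. Put $C=Q\setminus\{a,b,c\}$.

Form a structure on $C\cup\{a_i,b_i:i\in\Nats\}$ as follows. Each $a_i$ is a copy of $a$ over $C$, and each $b_i$ is a copy of $b$ over $C$. For $i<j$, the pair $a_ib_j$ is a copy of $ab$ over $C$. There are no other edges. Every irreducible substructure embeds in $Q\setminus\{c\}$, so this structure contains no obstruction. We may therefore regard it as a substructure of $\M$. The pairs $a_ib_i$ all have the same type over $C$.

Let $\chi(x,a_ib_i)$ say that $xa_i$ is a copy of $ca$ over $C$ and that $xb_i$ is a copy of $cb$ over $C$. It has infinitely many solutions, since the free amalgam of $Q\setminus\{a\}$ and $Q\setminus\{b\}$ over $C\cup\{c\}$ lies in $\K$.

Suppose that $x$ satisfies both $\chi(x,a_ib_i)$ and $\chi(x,a_jb_j)$, with $i<j$. Every edge of $Q$ omits one of $a,b,c$. So the map that fixes $C$ and sends $a,b,c$ to $a_i,b_j,x$ is a weak embedding of $Q$ into $\M$, contrary to monotonicity. Thus $\chi$ divides.
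\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-iff}]
Condition (2) implies (1). The structure $\M$ is $\aleph_0$-categorical and has quantifier elimination, so (1) implies (3) by Theorem~\ref{main-nec}.

In case (a), condition (3) implies (2) by Proposition~\ref{exist-binary}. In case (b), condition (3) implies by Lemma~\ref{divides} that every obstruction is $3$-irreducible. This in turn implies (2) by Proposition~\ref{exist-free}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
The age is a monotone free amalgamation class with finitely many obstructions. Those that enforce symmetry and distinctness of entries are singletons or are themselves edges, and so are $3$-irreducible. The remaining obstruction is the complete $r$-uniform hypergraph on $t$ vertices, which is $3$-irreducible exactly when $r\ge3$. Apply Theorem~\ref{main-iff}.

Finally, for any graphon $W$, the distribution of the infinite $W$-random graph is an ergodic invariant measure whose restriction to $n$ points is $G(n,W)$. The case $r=2$ therefore gives the last assertion.
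\end{proof}

\end{document}
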